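\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
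\newcommand{\Ib}{\mathcal{I}_{\mathrm{big}}}
\newcommand{\Is}{\mathcal{I}_{\mathrm{small}}}

\title{\textbf{Cube-Root Bohnenblust--Hille Bounds\\ for products of cyclic groups}
\\[0.35em]
\large An entropy bootstrap along adaptive restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\ge2$, and let $f$ be a function on $C_K^n$ each of whose Fourier
characters involves at most $d$ coordinates. We prove that for every
$\eps>0$ the $\ell^{2d/(d+1)}$ norm of $\wh f$ is at most
$C(K,\eps)\,d^{1/3+\eps}\norm f_\infty$. The exponent is the same for all $K$.
The exponents of Slote and Volberg, and of Barbosa, N\'u\~nez-Alarc\'on,
Pellegrino and Raposo, are at least $7$ and $5/2$ respectively, and both
tend to infinity with $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequality of Bohnenblust and Hille \cite{BH} bounds the
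$\ell^{2d/(d+1)}$ norm of the coefficients of a polynomial of degree $d$ by
its supremum on the polydisc, with a constant that does not involve the
number of variables. This constant was shown to be at most exponential in
$d$ in \cite{DFOOS}, subexponential in \cite{BPS}, and at most polynomial by
Pellegrino and Teixeira \cite{PT}.

On the Boolean cube a subexponential bound is due to Defant, Masty\l o and
P\'erez \cite{DMP}. Ivanisvili \cite{Iv} obtained $d^{27}$, and Slote, Tseng
and Volberg \cite{STV} obtained $d^{2.943}$.

For products of cyclic groups, a dimension-free inequality was proved in
\cite{SVZ}. In terms of the number of active coordinates, the bound was made
exponential in \cite{DGMMM} and subexponential in \cite{PR}. Put
\[
 \gamma_2=\frac12,\qquad \gamma_K=\frac{K\log(K-1)}{4(K-2)}\quad(K\ge3).
\]
Slote and Volberg \cite{SV} proved the bound $C(K)d^{4\gamma_K+5}$. The best
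bound we know of in the literature is
$C(K)d^{2\gamma_K+3/2}(1+\log d)^{C(K)}$, by Barbosa, N\'u\~nez-Alarc\'on,
Pellegrino and Raposo \cite{BNPR}.

\subsection{The problem and the result}

Let $C_K$ be the group of $K$-th roots of unity, with uniform measure. The
characters of $C_K^n$ are the monomials $x^\alpha$,
$\alpha\in\{0,\dots,K-1\}^n$. The \emph{interaction order} of $x^\alpha$ is
$s(\alpha)=\#\{j:\alpha_j\ne0\}$. We write $p_r=2r/(r+1)$.

\begin{theorem}[Cube-root cyclic Bohnenblust--Hille bound]\label{thm:main}
For every $K\ge2$ and $\eps>0$ there is $C(K,\eps)<\infty$ with the following
property. If $d,n\ge1$ and $f:C_K^n\to\C$ satisfies $\wh f(\alpha)=0$ for
$s(\alpha)>d$, then
\[
 \Bigl(\sum_\alpha|\wh f(\alpha)|^{p_d}\Bigr)^{1/p_d}
 \le C(K,\eps)\,d^{1/3+\eps}\norm f_\infty .
\]
\end{theorem}

Since $s(\alpha)\le\sum_j\alpha_j$, this covers functions of total degree at
most $d$. The case $K=2$ is the Boolean cube. We do not decide whether the
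optimal constants are bounded in $d$; see Section~\ref{sec:last}.

\subsection{Provenance of the ingredients}

\paragraph{Random colorings and square functions.}
Splitting the coordinates at random and summing the levels in $\ell^2$ is the
method of \cite{PT}, carried to the discrete setting in \cite{Iv,STV,SV} and
used with many blocks in \cite{BNPR}. Lemma~\ref{lem:split} is a version of
it. We quote Potts hypercontractivity from \cite{PR}, and we use the estimate
of \cite{SV} for the levels below $\eps d$.

\paragraph{Spectral entropy.}
Most of our argument concerns the Shannon entropy of a random Fourier index.
Random partitions were applied to this quantity in \cite{KKLMS}, and
X.~Han \cite{Han} followed it while restricting one variable at a time.

\paragraph{Drifts and polynomial growth.}
Expressing a relative entropy through a drift goes back to F\"ollmer; see
\cite{Lehec}. Bernstein--Markov inequalities were applied to gradients of
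bounded functions on the cube in \cite{FHKL}. Here we continue the drift to
complex multiples and apply the two-constants theorem.

\subsection{Important points in the proof}

In the earlier arguments, dividing the degree by $k$ costs a fixed power of
$k$. Over most of the range we reduce this to a factor independent of $k$.

\begin{enumerate}[leftmargin=2em]
\item \textbf{The loss is information.}
When variables are fixed, the spectral entropy of the others drops by the
information that the fixed values carry. This is a sum over the conditional
means, or drifts, of those values (Section~\ref{sec:reveal}).

\item \textbf{Large drifts.}
These come from variables that are likely to be active. We fix such
variables first, so that they are paid for only once
(Section~\ref{sec:boot}).

\item \textbf{Small drifts.}
If these carried much information, a bounded polynomial would grow too fast
near the cube. A random restriction need not lower the degree, but a second
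randomization spreads the drift over all coordinates
(Section~\ref{sec:small}). This works down to level $d^{1/3}$.

\item \textbf{The critical exponent.}
The entropy inequality obtained in this way has a small relative error. A
second iteration removes it (Section~\ref{sec:critical}).

\item \textbf{The order of the group.}
We pass from $C_K^n$ to the cube in a single step, so $\gamma_K$ affects only
the constant.
\end{enumerate}

\section{Fourier notation and spectral samples}\label{sec:notation}

The letter $C$ denotes absolute constants; any other dependence is displayed.
We take $d$ large in terms of all fixed parameters. For an array $c=(c_S)$
indexed by sets, $A_r(c)$ is the $\ell^{p_r}$ norm of $(c_S)_{|S|=r}$. For a
function $f$, $A_r(f)$ is the $\ell^{p_r}$ norm of
$(\wh f(\alpha))_{s(\alpha)=r}$.

Functions on $\{\pm1\}^n$ are identified with multi-affine polynomials
$\sum_S\wh g(S)x^S$, and $\partial_\Gamma=\prod_{i\in\Gamma}\partial_i$. Such a
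polynomial is \emph{admissible} if it is real, has degree at most $d$, and is
bounded in modulus by $1$ on $[-1-1/d,1+1/d]^n$. For $S\subset U\subset[n]$ the
\emph{slice}
\[
 F_{U,S}(x)=\E_{x_U}\bigl[x^SF(x)\bigr]
\]
is a polynomial in the variables outside $U$. Here $\E_{x_U}$ always denotes
the uniform average over $x_U$. Slices of admissible polynomials are admissible.

Until Section~\ref{sec:cyclic}, $F=F_\omega$ is an admissible polynomial
depending on a point $\omega$ of a finite probability space. For $0<t\le1$ we
write
\[
 D=td .
\]
Let $\PP_t$ be the law of $\rho=(\omega,U,x_{U^c})$, where $U$ contains each
coordinate independently with probability $t$ and $x_{U^c}$ is uniform. Let
$\E_t$ be the corresponding expectation. The restricted function $F_\rho$ of
$x_U$ has coefficients $\wh F_\rho(S)=F_{U,S}(x)$.

A \emph{$t$-sample of cost $\Delta$} is a random pair $(\rho,S)$, $S\subset U$,
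whose law satisfies
\begin{equation}\label{eq:sample}
 \Pr(\rho,S)\le e^\Delta\,\PP_t(\rho)\,\wh F_\rho(S)^2 .
\end{equation}
By Parseval, $\Delta\ge0$. A \emph{marking} is a random subset $T\subset S$,
with arbitrary conditional law given $(\rho,S)$.

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative
entropy, and use their basic properties \cite{CT} freely. In particular,
\begin{equation}\label{eq:DV}
 \E_\nu\log\varphi\le\KL(\nu\,\|\,\nu')+\log\E_{\nu'}\varphi
 \qquad(\varphi\ge0).
\end{equation}
If $T$ is a random set and the numbers $r_i\ge0$ are functions of $Y$,
comparison with the product law with odds $r_i$ gives
\begin{equation}\label{eq:code}
 H(T\mid Y)\le\E\sum_{i\in T}\log\frac1{r_i}+\E\sum_ir_i .
\end{equation}

\section{Analytic inputs}

\subsection{Hypercontractivity and low levels}

\begin{theorem}[Potts hypercontractivity, {\cite[Proposition 3.1]{PR}}]
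\label{thm:hc}
For $1<p\le2$ and $g:C_K^n\to\C$,
\[
 \sum_\alpha(p-1)^{2\gamma_Ks(\alpha)}|\wh g(\alpha)|^2\le\norm g_p^2 .
\]
\end{theorem}

For $K=2$ this is the Bonami--Beckner inequality.

\begin{theorem}[{\cite[Theorem 8.3]{SV}}]\label{thm:SV}
If $f:C_K^n\to\C$ has interaction order at most $d$ and $1\le r\le d$, then
$A_r(f)\le C(K)r^{4\gamma_K+2}d^3\norm f_\infty$.
\end{theorem}

\subsection{Growth off the cube}

\begin{lemma}[Bernstein growth]\label{lem:growth}
Let $G$ have degree at most $d$, with $|G|\le1$ on $[-1,1]^n$. If $y$ is real,
$\norm y_\infty\le1-\delta$, and $h\in\C^n$, $\norm h_\infty\le\delta/2$, then
\[
 |G(y+h)|\le\exp\bigl(2d\delta^{-1/2}\norm h_\infty\bigr).
\]
If $G$ is admissible and $x\in[-1,1]^n$, then $|G(x+h)|\le e^3$ for
$\norm h_\infty\le d^{-3/2}$, and
\begin{equation}\label{eq:grad}
 \sum_i|\partial_iG(x)|\le Cd^{3/2},\qquad
 \norm{(\partial_i\partial_jG(x))_{i,j}}_{\ell^{4/3}}\le d^4 .
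\end{equation}
\end{lemma}

\begin{proof}
Write $y_j+h_j=\cos(a_j+ib_j)$. Then $|\cos a_j|\le1-\delta/2$, so
$|b_j|\le\sqrt{2/\delta}\,\norm h_\infty$. The entire function
$z\mapsto G(\cos(a+zb))$ has exponential type at most $d\norm b_\infty$ and is
bounded by $1$ on the real line. Evaluating it at $z=i$ gives the first claim.
The second follows by rescaling, with $\delta=1/(d+1)$. Cauchy's estimates
then bound the gradient, and they bound the Hessian by $Cd^3$ as a bilinear
form on $\ell^\infty$. Littlewood's $4/3$ inequality completes the proof.
\end{proof}

\begin{lemma}[Two constants]\label{lem:two}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $R\ge2$ there is $\eta\in[0,1]$, $\eta\le C/\log R$, such that every
subharmonic $\Phi$ on $\C$ satisfies
$\Phi(0)\le(1-\eta)\sup_{[1/2,3/4]}\Phi+\eta\sup_{|z|=R}\Phi$.
\item Let $0<r<1/48$ and $M_0,M_1\ge0$. Suppose that $\Phi(a_+,a_-)$ is
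subharmonic in each variable, that $\Phi\le M_0$ on $[r,1/24]^2$, and that
$\Phi\le M_1$ for $|a_\pm|\le1/24$. Then $\Phi\le M_0+C\sqrt r\,M_1$ for
$|a_\pm|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the two-constants theorem in a slit disc \cite{GM}. In (a), the harmonic
measure of the circle is at most $C/\log R$, by comparison with the Green
function of the segment. In (b) it is at most $C\sqrt r$ by Beurling's
estimate, which we use in each variable in turn.
\end{proof}

\begin{lemma}[Martingale perturbations]\label{lem:mart}
Let $G$ be multi-affine, $y\in\C^n$, $W\subset[n]$ and $v>0$. Let
$(\xi_i)_{i\in W}$ be complex martingale differences with conditional
variances at most $v$, and let $(b_i)_{i\in W}$ be predictable. Then
\[
 \E\log|G(y+b+\xi)|^2
 \le\log\sum_{\Gamma\subset W}(2v)^{|\Gamma|}|\partial_\Gamma G(y)|^2
 +\frac1v\,\E\sum_i|b_i|^2 .
\]
\end{lemma}

\begin{proof}
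Let $N_i$ be the sum of $(2v)^{|\Gamma|}|\partial_\Gamma G|^2$ over
$\Gamma\subset W\cap(i,n]$, evaluated after the coordinates up to $i$ have
been perturbed. For $i\in W$ there are predictable vectors $X,Y$ with
$N_{i-1}=\norm X_2^2+2v\norm Y_2^2$ and $N_i=\norm{X+(b_i+\xi_i)Y}_2^2$. The
conditional mean of $N_i$ is at most
\[
 \norm{X+b_iY}_2^2+v\norm Y_2^2\le(1+|b_i|^2/v)N_{i-1}.
\]
Apply Jensen's inequality and sum over $i$.
\end{proof}

\subsection{The gradient on dyadic scales}

For integers $s\ge0$ put
\[
 Q_s(\rho)=\sum_{i\in U}\E_{x_U}\Bigl[|\partial_iF_\rho|\,
 \one\{2^{-s-1}<|\partial_iF_\rho|\le2^{-s}\}\Bigr].
\]

\begin{lemma}\label{lem:Q}
If $D\ge1$, then $\E_tQ_s^2\le CD^2$ for each $s$, and
$\sum_s\E_tQ_s^2\le CD^2\sqrt d$.
\end{lemma}

\begin{proof}
Fix $\omega$ and let $x$ be uniform. Put $\lambda=2^s$, $g=e^{i\lambda F}$ and
$\Sigma_s=\sum_j\sin^2(\lambda\partial_jF)$. On the cube,
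\[
 \Sigma_s=\operatorname{Re}\Bigl(\bar g\sum_S|S|\,\wh g(S)x^S\Bigr).
\]
For $l\ge6\lambda$, Taylor's formula approximates $g$ within $2^{-l}$ by a
polynomial of degree at most $ld$. Therefore
\[
 \E\Sigma_s^2\le\sum_S|S|^2|\wh g(S)|^2
 \le6\lambda d\sum_S|S||\wh g(S)|^2+Cd^2=6\lambda d\,\E\Sigma_s+Cd^2 .
\]
In particular $\norm{\Sigma_s}_2\le C\lambda d$. The function
$q_s=\sum_j|\partial_jF|\one\{2^{-s-1}<|\partial_jF|\le2^{-s}\}$ is at most
$C2^{-s}\Sigma_s$, so $\E q_s^2\le Cd^2$. Since
$\sum_s2^{-s}\sin^2(2^sy)\le C|y|$, \eqref{eq:grad} gives
\[
 \sum_s\E q_s^2\le Cd\sum_j\E|\partial_jF|+Cd^2\le Cd^{5/2}.
\]
Finally, averaging over $U$ gives $\E_tQ_s^2\le t^2\E q_s^2+t2^{-s}\E q_s$.
\end{proof}

\section{Mixed-norm tools}

We use Blei's inequality in the following form, which follows from H\"older's
inequality for mixed norms and Minkowski's inequality; compare \cite{BPS}.
Let $c$ be an array indexed by $r$-tuples. Suppose that nonempty sets of
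positions $\Gamma\subset[r]$ carry weights $w_\Gamma\ge0$ with
$\sum_{\Gamma\ni j}w_\Gamma/|\Gamma|=1/r$ for each $j$. Then
\begin{equation}\label{eq:blei}
 \norm c_{p_r}\le\prod_\Gamma
 \norm c_{\ell^{p_{|\Gamma|}}(\Gamma;\,\ell^2(\Gamma^c))}^{w_\Gamma}.
\end{equation}

Color the coordinates independently and uniformly with $k$ colors, and let
$S_a$ be the part of $S$ of color $a$. An $r$-set is \emph{balanced} if
$\bigl||S_a|-r/k\bigr|\le r^{2/3}$ for all $a$. For a set $I$ of levels, let
$I'$ consist of the integers within $r^{2/3}$ of $r/k$ for some $r\in I$.

\begin{lemma}[Random splitting]\label{lem:split}
Let $\min I\ge C(k)$. Then $A_r(c)^2\le4\,\E A_r(c\one_{\rm balanced})^2$ for
$r\in I$. For a fixed coloring and $c$ supported on balanced sets,
\[
 \sum_{r\in I}A_r(c)^2\le\frac4k\sum_{a=1}^k\sum_{u\in I'}A_u(c^a)^2,
 \qquad c^a_T=\Bigl(\sum_{S:\,S_a=T}|c_S|^2\Bigr)^{1/2}.
\]
\end{lemma}

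\begin{proof}
Each $r$-set is balanced with probability at least $1/2$, which gives the
first claim. For the second, split level $r$ according to the vector
$(u_a)=(|S_a|)$. There are at most $r^k$ pieces, so $A_r(c)^2$ is at most
$r^{k/r}\le2$ times the sum of their squared norms. Apply \eqref{eq:blei} to
each piece, with the color blocks and the weights $u_a/r\le2/k$, followed by
the arithmetic--geometric mean inequality. For fixed $a$ and $u$, add the
pieces with $u_a=u$ by Minkowski's inequality, using $p_u\le2$.
\end{proof}

\begin{lemma}[A fixed level]\label{lem:fixed}
For fixed $r\ge3$ and every $\rho$,
\[
 A_r(F_\rho)\le C(r)(\log d)^{r+1}\bigl(1+\norm{(Q_s(\rho))_s}_{p_r}\bigr).
\]
\end{lemma}

\begin{proof}
Let $g=F_\rho$ and $Y=4r^2\log d$. For $i\ne j$ put
\[
 \mu_{ij}=\sum_{|S|=r,\ S\ni i,j}\wh g(S)^2,\qquad
 v_{ij}=\norm{\partial_i\partial_jg}_{4/3}.
\]
Hypercontractivity gives $\mu_{ij}\le3^rv_{ij}^2$, and \eqref{eq:grad} gives
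$\norm v_{\ell^{4/3}}\le d^4$. Call a pair \emph{regular} if
$v_{ij}^2\le e^Y\mu_{ij}$. View sets as increasing tuples, and apply
\eqref{eq:blei} with equal weights on all pairs of positions. The sets with an
irregular pair in two prescribed positions have norm at most
$3^{r/2}d^4e^{-Y/r^2}\le C(r)$. It remains to treat the \emph{regular sets},
all of whose pairs are regular.

Let $W_i$ be the set of $j$ for which $\{i,j\}$ is regular, and let
$a_i^2=\sum_{j\in W_i}\mu_{ij}$. We claim that
\begin{equation}\label{eq:ai}
 a_i\le C(r)Y^r\Bigl(e^{-Y}\norm{\partial_ig}_1+
 \E|\partial_ig|\one\{e^{-Y}a_i\le|\partial_ig|\le e^{10Y}a_i\}\Bigr).
\end{equation}
We may assume $\norm{\partial_ig}_1<e^Ya_i$. Let $G$ be $\partial_ig$ truncated
at the heights $\pm e^{9Y}a_i$. Both $|\partial_jG|$ and
$|\partial_j(\partial_ig-G)|$ are at most $|\partial_j\partial_ig|$, and the
second is supported on a set of measure at most $2e^{-8Y}$. For $j\in W_i$,
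H\"older's inequality gives
\[
 \norm{\partial_j(\partial_ig-G)}_{8/7}\le2e^{-Y/2}\mu_{ij}^{1/2}.
\]
By hypercontractivity, level $r-2$ of $\partial_jG$ therefore has $L^2$ norm at
least $\frac12\mu_{ij}^{1/2}$. Let $G'$ be obtained from $G-\E_{x_{W_i}}G$ by
multiplying level $l$ by $3^{-l/2}$. Then $\norm{G'}_1\le2\norm G_1$ and
$\norm{G'}_2^2\le\sum_{j\in W_i}v_{ij}^2\le e^Ya_i^2$, while level $r-1$ of
$G'$ has norm at least $a_i/C(r)$. With $\vartheta=2/(Y+1)$ we obtain
\[
 a_i\le C(r)Y^{r/2}\norm{G'}_{1+1/Y}
 \le C(r)Y^{r/2}\norm G_1^{1-\vartheta}(e^{Y/2}a_i)^\vartheta .
\]
Thus $a_i\le C(r)Y^r\norm G_1$. Moreover $\norm G_1$ exceeds the bracket in
\eqref{eq:ai} by at most $e^{-Y}a_i$, a term that can be absorbed. This proves
the claim.

For $s\in\mathbb Z$ let $\alpha_s$ be the sum of those $a_i$ that lie in
$(2^{-s-1},2^{-s}]$. By \eqref{eq:ai} and \eqref{eq:grad},
\[
 \norm{(\alpha_s)}_{p_r}\le C(r)Y^{r+1}\bigl(1+\norm{(Q_s)}_{p_r}\bigr).
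\]
Consider the regular sets for which $\min_{i\in S}a_i\in(2^{-s-1},2^{-s}]$.
Their squared coefficients sum to at most $2^{-s}\alpha_s$, and they involve at
most $n_s=\sum_{s'\le s}2^{s'+1}\alpha_{s'}$ variables. Their $\ell^{p_r}$ norm
is thus at most
$(n_s2^{-s}\alpha_s)^{1/2}\le2\sum_{s'\le s}2^{s'-s}\alpha_{s'}$. Young's
inequality finishes the proof.
\end{proof}

\section{Revealing the coordinates}\label{sec:reveal}

Let $(\rho,S)$ be a $t$-sample of cost $\Delta$ with a marking $T$. We assign
values to variables of $U$ one at a time. Suppose that $U'$ is the set of
variables still hidden and that $i\in U'$ is next. Put
\[
 S^-=(S\cap U')\setminus\{i\},\qquad a=F_{U',S^-}(x),\qquad
 b=F_{U',S^-\cup\{i\}}(x),
\]
and draw $x_i\in\{\pm1\}$ with probability
\begin{equation}\label{eq:kernel}
 \frac{(a+bx_i)^2}{2(a^2+b^2)} .
\end{equation}
Note that $a+bx_i=F_{U'\setminus\{i\},S^-}(x)$.

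We use two orders. The \emph{natural order} reveals all of $U$ by increasing
index. For the \emph{three-phase order}, give the coordinates independent
uniform labels $\theta_i\in[2k]$, independent of $(\rho,S,T)$, and put
\[
 U_j=\{i\in U:\theta_i\le j\},\quad P=\{i\in U:\theta_i=2k\},\quad
 Z=S\cap P,\quad V=P\cup U_1 .
\]
Let $J\subset U\setminus P$ be a function of $(\rho,P,Z)$. We reveal
\begin{enumerate}[label=\Roman*.]
\item the set $J\setminus U_1$;
\item the set $B=U\setminus(J\cup V)$, one label at a time, in decreasing order
of labels;
\item the set $P$.
\end{enumerate}
Ties are broken by index. At the end exactly $U_1$ is hidden. Neither $J$ nor
\eqref{eq:kernel} involves the labels of the hidden variables in
$U\setminus(J\cup P)$. This gives the following symmetry.
\begin{equation}\label{eq:sym}
 \parbox{0.85\textwidth}{Until Phase II reaches label $j$, the joint law of
 $\rho,S,T,\theta$ and the revealed values is invariant under permuting the
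 labels $1,\dots,j$ on $U\setminus J$.}
\end{equation}

The \emph{state} consists of $\rho$, $\theta$, the revealed values and
$S\cap U'$. Its \emph{weight} is
\[
 \PP_t(\rho)\Pr(\theta)\,2^{-|U\setminus U'|}F_{U',S\cap U'}(x)^2 .
\]
The weights sum to at most $1$ by Parseval. Indeed, Phases I and II follow a
fixed order once $(\rho,\theta,Z)$ is fixed, and they end with $U'=V$. The
\emph{reduced state} is the state with the bit $\one\{i\in S\}$ of the next
variable deleted. Let $\mu_i$ be the probability that $i\in S$ given the
reduced state, and put
\[
 q_i=\frac{b^2}{a^2+b^2},\qquad
 \kappa_i=\KL\bigl(\mathrm{Ber}(\mu_i)\,\|\,\mathrm{Ber}(q_i)\bigr),\qquad
 \kappa=\E\sum_i\kappa_i .
\]
A \emph{run} is a union of consecutive phases or label classes of Phase II. In
the natural order, the only run is $U$.

\begin{lemma}[Cost of revealing]\label{lem:reveal}\leavevmode
\begin{enumerate}[label=(\alph*)]
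\item The probability of a state is at most $e^\Delta$ times its weight. The
relative entropy of the law of the state with respect to the weights stays in
$[0,\Delta]$, and its total decrease is $\kappa$. In particular
$\kappa\le\Delta$.
\item Let $W$ be a run and $0<\eps\le1$. Condition on $\rho,S,T,\theta$ and the
earlier values. The expected relative entropy of $x_W$ with respect to the
uniform law is at most
\[
 2(1+\eps)\bigl(\E|S\cap W|+\kappa/\eps\bigr).
\]
The same quantity bounds $I(X;x_W\mid X')$ whenever $X,X'$ are functions of
these data and $X'$ determines $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the bit preserves the domination. By the chain rule it lowers the
relative entropy by the mean of $\kappa_i$. Drawing $x_i$ then multiplies both
the probability and the weight by \eqref{eq:kernel}. This proves (a).

By the two-point logarithmic Sobolev inequality \cite{Gross}, the law
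\eqref{eq:kernel} has relative entropy at most $2q_i$. Applying \eqref{eq:DV} to
$e^{-\eps\one\{i\in S\}}$ gives $-\eps\mu_i\le\kappa_i-q_i\eps/(1+\eps)$, that is,
\begin{equation}\label{eq:q}
 q_i\le(1+\eps)(\mu_i+\kappa_i/\eps).
\end{equation}
Summing over $W$ proves (b).
\end{proof}

By (a), the three phases turn $(\rho,S)$ into a $t/(2k)$-sample
$\bigl((\omega,U_1,x_{U_1^c}),S\cap U_1\bigr)$ of the same cost.

In the three-phase order let $\cH=(\rho,\theta,S\cap V,x_{J\setminus U_1})$. In
the natural order let $\cH=\rho$ and $B=U$. For $i\in B$, condition on $\cH$ and
on the earlier values in $B$. Let the \emph{drift} $m_i$ be the conditional mean
of $x_i$, and let $\nu_i$ be the conditional probability that $i\in S$. The
expected relative entropy of $x_B$ given $\cH$, with respect to the uniform
law, is
\[
 \cI=\E\sum_{i\in B}\psi(m_i),\qquad m^2/2\le\psi(m)\le m^2,
\]
where $\psi(m)$ is the relative entropy of a sign of mean $m$. Given $\tau>0$,
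call $i$ \emph{big} if $m_i^2>16\tau$ and \emph{small} otherwise. Split
$\cI=\Ib+\Is$ accordingly.

\begin{lemma}[Big drifts]\label{lem:big}
The list $\cL=\{i\in B:\nu_i>\tau\}$ satisfies $\tau\,\E|\cL|\le\E|S|$ and
\[
 \Ib\le8\,\E|S\cap\cL|+16\kappa .
\]
\end{lemma}

\begin{proof}
We have $\tau|\cL|\le\sum_i\nu_i$, which gives the first claim. The squared mean
of \eqref{eq:kernel} is at most $4q_i$. By Jensen's inequality and \eqref{eq:q},
$m_i^2\le8\nu_i+8\kappa_i'$, where $\kappa_i'$ is the conditional mean of
$\kappa_i$. If $i$ is big and $i\notin\cL$, this forces $m_i^2\le16\kappa_i'$.
Now sum over the big $i$.
\end{proof}

We will twice change the law of $x_B$ given $\cH$. Let $1/2\le z\le1$, and let
$\nu^z$ be the law under which $x_i$ has conditional mean $zm_i$ when $i$ is
small and $0$ when $i$ is big. (On histories of probability zero put $m_i=0$.)
By convexity of relative entropy in its second argument,
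\begin{equation}\label{eq:half}
 \E\,\KL\bigl(\mathrm{law}(x_B\mid\cH)\,\|\,\nu^z\bigr)\le\cI-\tfrac12\Is .
\end{equation}

\section{The information carried by small drifts}\label{sec:small}

\begin{proposition}\label{prop:small}
Use the three-phase order. Suppose that $\E|S|\le D$, $R\ge10$ and
$4\sqrt\tau\le R^{-40}\sqrt t$. Then
\[
 \Is\le C\Bigl(\Delta+\frac DR+\frac{H(S\cap V\mid\rho,\theta)}{\log R}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $M=D+\Delta$, $\lambda=R^7$ and $G=F_{V,S\cap V}$. Let $x$ be the vector of all
values outside $V$ at the end of Phase II. Indices below range over
$[n]\setminus V$. Set $m_i=0$ when $i$ is big or $i\notin B$. Then
\[
 \norm m_\infty\le R^{-40}\sqrt t,\qquad \E\sum_im_i^2\le2\cI\le8M .
\]

\emph{Step 1: a random direction.}
Given everything so far, let $\zeta_i$, $i\in U\setminus V$, be independent signs
of mean $\lambda m_i$, and put $\zeta_i=0$ for $i\notin U$. Let $\cF_i$ be generated
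by $\omega,V,S\cap V,x$ and $(\zeta_j)_{j\le i}$. Thus $U$ is not part of $\cF_0$.
Define
\[
 \phi_i=\Pr(i\in U\mid\cF_{i-1}),\qquad \chi_i=\one\{\phi_i\le2t\},\qquad
 h_i=\chi_i\zeta_i/\lambda,
\]
and consider the subharmonic function
\[
 \Phi(z)=\E\log|G(x-zh)|^2 .
\]

Under the weights, $U\setminus V$ is independent of $\cF_0$ and has a product law
of some density $t'\le t$. By Lemma~\ref{lem:reveal}(a), its true law given $\cF_0$
has expected relative entropy at most $\Delta$ with respect to that law.
Compared with uniform signs, the $\zeta_i$ add at most $\lambda^2\E\sum m_i^2$. The
chain rule gives
\[
 \E\sum_i\KL\bigl(\mathrm{Ber}(\phi_i)\,\|\,\mathrm{Ber}(t')\bigr)\le9\lambda^2M .
\]
A summand is at least $\phi_i/6$ when $\phi_i>2t$. Hence
\begin{equation}\label{eq:exc}
 \E\sum_{i\in U\setminus V}(1-\chi_i)\le C\lambda^2M .
\end{equation}

\emph{Step 2: the origin.}
Let $\Phi_*=\E\log\E_{x_B}G^2\le0$. Lemma~\ref{lem:reveal}(a), applied to the
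conditional law of $x_B$ and to the law of $\cH$, gives respectively
\begin{equation}\label{eq:origin}
 \Phi(0)\ge\Phi_*+\cI-\Delta,\qquad
 |\Phi_*|\le\Delta+H(S\cap V\mid\rho,\theta).
\end{equation}

\emph{Step 3: the segment.}
Let $1/2\le z\le3/4$. With coordinatewise products,
\[
 x-zh=(x-zm)+z(1-\chi)m-z\chi(\zeta/\lambda-m).
\]
Condition on everything except $\zeta$. The second term is then predictable, and
the third is a martingale difference sequence with variances at most
$\lambda^{-2}$. Lemma~\ref{lem:mart} with $v=1/R$, together with \eqref{eq:exc},
gives
\[
 \Phi(z)\le\E\log N(x-zm)+\frac{CM}R,\qquad
 N(y)=\sum_{\Gamma\subset U\setminus V}(2/R)^{|\Gamma|}|\partial_\Gamma G(y)|^2 .
\]
Under $\nu^z$ the variables $x_i-zm_i$, $i\in B$, are martingale differences with
variances at most $1$. By multi-affinity, $\E_{\nu^z}N(x-zm)\le\E_{x_B}N$. Also,
by Jensen's inequality and Lemma~\ref{lem:reveal}(a),
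\[
 \E\log\frac{\E_{x_B}N}{\E_{x_B}G^2}
 \le\Delta+\log\E_t\sum_S(1+2/R)^{|S|}\wh F_\rho(S)^2
 \le\Delta+d\log(1+2t/R).
\]
Now \eqref{eq:DV} and \eqref{eq:half} yield
\begin{equation}\label{eq:segment}
 \Phi(z)\le\Phi_*+\cI-\tfrac12\Is+\Delta+CM/R .
\end{equation}

\emph{Step 4: the circle.}
Let $|z|=R$. Decompose $h=\bar h+\xi/\lambda$, where
\[
 \bar h_i=\chi_i\E[m_i\mid\cF_{i-1}],\qquad
 \xi_i=\chi_i\bigl(\zeta_i-\E[\zeta_i\mid\cF_{i-1}]\bigr).
\]
Since $m_i=0$ off $U$, the definition of $\chi_i$ and Cauchy--Schwarz give
\begin{equation}\label{eq:hbar}
 \norm{\bar h}_\infty\le2R^{-40}t^{3/2},\qquad \E\sum_i\bar h_i^2\le16tM .
\end{equation}
The extra factor $t$ is the purpose of Step 1. Put
$y_i=\chi_i(|\zeta_i|-\phi_i)+5t$, so that $|\xi_i|+t\le y_i\le6$, and define
\[
 X=x-(a_++a_-)xy+(a_+-a_-)\xi,\qquad
 \Psi(a_+,a_-)=\E\log|G(X-z\bar h)|^2 .
\]
Then $\Phi(z)=\Psi(-z/2\lambda,z/2\lambda)$. Let $r=R^{-6}$.

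If $a_\pm\in[r,1/24]$, then $0\le x_iX_i\le1-tr$ for every $i$. By
Lemma~\ref{lem:growth} and \eqref{eq:hbar},
\[
 \Psi\le4d(tr)^{-1/2}\cdot2R^{-39}t^{3/2}\le D/R .
\]
If $a_\pm$ are complex and $|a_\pm|\le1/24$, put $\varrho=1-5t(a_++a_-)$. Then
$X-\varrho x$ is an $(\cF_i)$-martingale difference sequence with variances at
most $t$. Lemma~\ref{lem:mart} and \eqref{eq:hbar} give
\[
 \Psi\le\E\log N'+16R^2M,\qquad
 N'=\sum_\Gamma(2t)^{|\Gamma|}|\partial_\Gamma G(\varrho x)|^2 .
\]
The average of $N'$ over uniform $x$ is at most $(1+4t)^d\norm G_2^2$. Since
$|G(x)|\le1$, Lemma~\ref{lem:reveal}(a) gives
$\E\log N'\le\log\E[N'/G(x)^2]\le\Delta+4D$. Thus $\Psi\le CR^2M$. By
Lemma~\ref{lem:two}(b),
\begin{equation}\label{eq:circle}
 \Phi(z)\le CM/R\qquad(|z|=R).
\end{equation}

Finally, insert \eqref{eq:origin}, \eqref{eq:segment} and \eqref{eq:circle} into
Lemma~\ref{lem:two}(a). This gives
$\frac12\Is\le2\Delta+CM/R+C|\Phi_*|/\log R$, and the proposition follows.
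\end{proof}

\section{The entropy bootstrap}\label{sec:boot}

\begin{theorem}[Entropy inequality]\label{thm:entropy}
Let $0<\eps<1/10$, and let $D$ and $d$ be large in terms of $\eps$. For every
$t$-sample of cost $\Delta$ with $|S|\le D$, and every marking $T$,
\[
 H(T\mid\rho)\le\Lambda_0\bigl(\E|T|+4\eps D\bigr),\qquad
 \Lambda_0=\Delta+\bigl(\tfrac23+\eps\bigr)\log d .
\]
\end{theorem}

In this section $k$ is large in terms of $\eps$, and $d$ is large in terms of
$k$. All entropies are conditional on $\rho$. Put
\[
 R=\exp\Bigl(\frac{\Delta+\eps\log d}{100}\Bigr),\qquad c=2(1+\eps)\log k .
\]
Then $e^{-\Lambda_0/2}=d^{-1/3}R^{-50}$ and $\log R\ge\eps\Lambda_0/100$. For a sample
with $\E|S|\le D$ and a \emph{threshold} $\Lambda\in[0,\Lambda_0]$, define
\[
 g=\max_T\Bigl(\frac{H(T)}D-\Lambda\beta+k^2\beta^2\Bigr),\quad
 \beta=\frac{\E|T|}D;\qquad b=\frac{H(S)}D-\Lambda_0 .
\]
The maximum is over markings, and $T=S$ shows that $b\le g$.

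\begin{proposition}[One step]\label{prop:step}
For a suitable $J$ there is $\sigma\ge0$ such that the $t/(2k)$-sample produced
by the three phases satisfies
\begin{align}
 b'&\ge b+2k\sigma-Ck-C(k)\Delta/D,\label{eq:b}\\
 g'&\ge g-C\sigma-C\eps^{-1}(1+b_+/\Lambda_0)-C(k)\Delta/D.\label{eq:g}
\end{align}
This holds in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $D\ge d^{1/3}$, and both $g$ and $g'$ have threshold $\Lambda_0$;
\item $g$ has threshold $\Lambda\ge c$, and $g'$ has threshold $\Lambda-c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ attain the maximum in $g$. Put $M=D+\Delta$ and
\[
 \Lambda_*=\Lambda-2k^2\beta,\qquad \pi_i=\Pr(i\in S\mid\rho,P,Z),\qquad
 J=\{i\in U\setminus P:\pi_i>e^{-\Lambda_*}\}.
\]

\emph{Step 1: the surplus.}
The sequence $H_j=H(S\cap U_j\mid\theta)$, $0\le j\le2k$, is concave, because
the label classes are exchangeable. Define
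$\sigma=(H_1-H(S)/2k)/D\ge0$. By Lemma~\ref{lem:reveal}(b), the new sample has
entropy at least $H_1-4M$. This proves \eqref{eq:b}.

The concave sequence $H_j-jH(S)/2k$ vanishes at $0$ and at $2k$. Consequently
\begin{equation}\label{eq:pin}
 I(Z;S\cap U_k\mid\theta)=H_1+H_k-H_{k+1}\le2\sigma D .
\end{equation}
By the chain rule, $2kH_1$ is the sum over $i\in U$ of the entropy of
$\one\{i\in S\}$ given $P\cap[i-1]$ and $Z\cap[i-1]$. Conditioning on all of
$(P,Z)$ can only lower these entropies, so
\begin{equation}\label{eq:marg}
 \E\sum_{i\in S\setminus P}\log\frac1{\pi_i}\le(2k-1)H_1
 =H(S\mid Z,\theta)+2k\sigma D .
\end{equation}

\emph{Step 2: two markings.}
Let $T_1=(T\cap U_k)\setminus J$ and $T_2=(S\cap U_k)\setminus J$. For $l=1,2$ put
\[
 \beta_l=\frac{2\E|T_l|}D,\qquad h_l=\frac{2H(T_l\mid Z,\theta)}D,\qquad
 g_l=h_l-\Lambda\beta_l+k^2\beta_l^2 .
\]
Subadditivity gives $H(T\cap U_k\mid\theta)\ge H(T)/2$. Since
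$H(T\cap U_k\mid S\cap U_k)\le D$, \eqref{eq:pin} shows that conditioning on $Z$
lowers this entropy by at most $2\sigma D+D$. By \eqref{eq:code} with
$r_i=e^{-\Lambda_*}\one_J(i)$, removing $J$ lowers it by at most a further
$\Lambda_*\E|T\cap U_k\cap J|+D$. Hence
\[
 h_1-\Lambda_*\beta_1\ge H(T)/D-\Lambda_*\beta-4\sigma-4 .
\]
Next apply \eqref{eq:code} with $r_i=\pi_i$, first to $T_1$ and then to
$S\setminus(P\cup T_2)$. Using \eqref{eq:marg} in the second case, we get
\[
 H(T_1\mid Z,\theta)\le\E\sum_{i\in T_1}\log\frac1{\pi_i}+D,\qquad
 H(T_2\mid Z,\theta)\ge\E\sum_{i\in T_2}\log\frac1{\pi_i}-2k\sigma D-D .
\]
As $\log(1/\pi_i)\ge\Lambda_*$ on $T_2\supset T_1$, it follows that
$h_2-\Lambda_*\beta_2\ge h_1-\Lambda_*\beta_1-4k\sigma-4$. Completing the square,
\begin{equation}\label{eq:g12}
 g_1\ge g+k^2(\beta_1-\beta)^2-4\sigma-4,\qquad
 g_2\ge g+k^2(\beta_2-\beta)^2-8k\sigma-8 .
\end{equation}

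Each $T_l\cap U_1$ is a marking of the new sample, of expected size
$\beta_lD/2k$. Let $e_1$ be its entropy given $Z$, $\theta$ and the values
revealed in Phases I and II. Drop $Z$ from the conditioning, and then apply
Lemma~\ref{lem:reveal}(b) to Phase III. In the new sample this marking has
entropy at least
\begin{equation}\label{eq:III}
 e_1-4(D/2k+\Delta).
\end{equation}

\emph{Step 3: case (i).}
We use $T_1$. Phase I lowers $H(T_1\mid Z,\theta)$ by at most $4M$. By
subadditivity and \eqref{eq:sym}, $T_1\cap U_1$ then has at least $1/k$ of the
remaining entropy. Phase II lowers the entropy of $T_1\cap U_1$ by at most
$\cI+H(T_1\cap U_1\mid S\cap U_1)\le\cI+D/2k$. With \eqref{eq:III}, this gives
\begin{equation}\label{eq:casei}
 g'\ge g_1-C-C(k)\Delta/D-2k\cI/D .
\end{equation}

Take $\tau=e^{k^2-\Lambda_*}$. The values revealed in Phases I and II lower
$H(S\mid Z,\theta)$ by at most $4M$. Given them, apply \eqref{eq:code} first to
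$S\cap U_1$, with $r_i=\pi_i$. The list $\cL$ is then known. Apply
\eqref{eq:code} to $S\setminus V$, with $r_i=\tau$ on $\cL$ and $r_i=\pi_i$
elsewhere. Since $\pi_i\le e^{-k^2}\tau$ on $B$,
\[
 H(S\mid Z,\theta)\le4M+\E\sum_{i\in S\setminus P}\log\frac1{\pi_i}
 -k^2\E|S\cap\cL|+2D .
\]
By \eqref{eq:marg}, $\E|S\cap\cL|\le(2k\sigma D+6M)/k^2$. Lemma~\ref{lem:big} gives
\[
 2k\Ib/D\le C(1+\sigma)+C(k)\Delta/D .
\]
Since $t\ge d^{-2/3}$, we have
$4\sqrt\tau\le4e^{3k^2/2}d^{-1/3}R^{-50}\le R^{-40}\sqrt t$. So
Proposition~\ref{prop:small} applies. Here
$H(S\cap V\mid\theta)\le2H_1=(b+\Lambda_0+2k\sigma)D/k$ and $\log R\ge k$, whence
\[
 2k\Is/D\le C\sigma+C\eps^{-1}(1+b_+/\Lambda_0)+C(k)\Delta/D .
\]
Together with \eqref{eq:g12} and \eqref{eq:casei}, these bounds prove \eqref{eq:g}.

\emph{Step 4: case (ii).}
Fix $l\in\{1,2\}$. For $2\le j\le k$, let $e_j$ be the entropy of $T_l\cap U_j$
given $Z$, $\theta$ and the values revealed before Phase II reaches label $j$.
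Then $e_k\ge H(T_l\mid Z,\theta)-4M$. The entropy of $j$ random variables is at
most $1/(j-1)$ times the sum of the entropies of their subfamilies of size
$j-1$ (Han's inequality \cite{CT}). Thus \eqref{eq:sym} and
Lemma~\ref{lem:reveal}(b) give
\[
 e_{j-1}\ge\frac{j-1}j\,e_j
 -2(1+\eps)\Bigl(\frac{\beta_2D}{2k}+\frac\Delta\eps\Bigr).
\]
Divide by $j-1$, sum over $j$, and use \eqref{eq:III}. Lowering the threshold
contributes $c\beta_l$, so
\[
 g'\ge g_l-c(\beta_2-\beta_l)-C-C(k)\Delta/D .
\]
Average the cases $l=1,2$ with weights $1-1/k$ and $1/k$. By \eqref{eq:g12},
\[
 g'\ge g+\tfrac k2(\beta_2-\beta_1)^2-c(\beta_2-\beta_1)-C\sigma-C-C(k)\Delta/D .
\]
The two terms involving $\beta_2-\beta_1$ have sum at least $-c^2/2k\ge-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $L$ be large in terms of $k$, and assume $D\ge L$. Starting at threshold
$\Lambda_0$, iterate Proposition~\ref{prop:step} until $L\le D<2kL$. Use (i) while
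$D\ge d^{1/3}$ and (ii) afterwards. The threshold drops by at most
$\frac23(1+\eps)\log d$ in total, so its final value is at least $\Delta$.

We first bound $g$ for the final sample. Its set is an independent thinning of
the original one, so $\E|S|^2\le D^2+D$. Choose $p\in(1,2)$ so that
$\vartheta=2/p-1$ equals $1/(1+\eps/2)$. Let $w_i=\norm{\partial_iF_\rho}_p^p$ and
$W=\sum_{i\in U}w_i$. Since $W\le\sum_s2^{-s(p-1)}Q_s$, Lemma~\ref{lem:Q} gives
$\E_tW^2\le C(L)$. By \eqref{eq:sample} and hypercontractivity,
\[
 \E\sum_{i\in S}e^{-\Delta}(p-1)^{|S|}(W/w_i)^\vartheta
 \le\E_t\sum_i(W/w_i)^\vartheta w_i^{2/p}=\E_tW^{1+\vartheta}\le C(L).
\]
Apply $\log y\le y$ to the summands with $i\in T$, and use \eqref{eq:code} with
$r_i=w_i/W$. This yields $H(T)\le(1+\eps/2)\Delta\,\E|T|+C(L)$ for every marking.
Hence the final sample has $g\le\eps\Lambda_0$.

Now let $\Theta=(g+C_1b/k)/\Lambda_0$, where the absolute constant $C_1$ is large
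enough for the $\sigma$-term in \eqref{eq:b} to cover that in \eqref{eq:g}. As
$b\le g$, we have $b_+/\Lambda_0\le\Theta_+$, and the final value of $\Theta$ is at
most $2\eps$. At each step,
\[
 \Theta'\ge\Theta-\frac{C(1+\Theta_+)}{\eps\Lambda_0}-\frac{C(k)}D .
\]
So $\min(\Theta,1)$ decreases by at most $C/(\eps\Lambda_0)+C(k)/D$. There are at
most $2\Lambda_0/\log k$ steps, and $D$ decreases geometrically. The total
decrease is therefore at most $C/(\eps\log k)+C(k)/L\le\eps$. Thus initially
$\Theta\le3\eps$. Since $b\ge-\Lambda_0$, the initial sample has
$g\le4\eps\Lambda_0$, which implies the theorem.
\end{proof}

\section{Passing to the critical exponent}\label{sec:critical}

From now on $k\ge2$ is a new fixed parameter. In the next lemma,
hypercontractivity alone would give the constant $e^{Ck}$.

\begin{lemma}[A Khintchine inequality without loss in $k$]\label{lem:khin}
Let $G\ne0$ be admissible, $8k\le u\le d$ and $p=p_u$. Suppose that
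$\norm G_p^2=e^{-hu}$ with $h\ge100\log d$. Call a $u$-set $T$ \emph{heavy} if
\[
 \sum_{S\supset T,\ |S|\le2ku}\wh G(S)^2>\norm G_p^3 .
\]
Let $\mathcal S$ be the family of sets of size at most $2ku$ with no heavy
subset. Then $\sum_{S\in\mathcal S}\wh G(S)^2\le C\norm G_p^2$.
\end{lemma}

\begin{proof}
Write the sum as $e^{-\Delta}$. We may assume $\Delta\le hu$. Draw
$S\in\mathcal S$ with probability $e^\Delta\wh G(S)^2$, and reveal all variables
in the natural order. By Lemma~\ref{lem:reveal}(a) and \eqref{eq:DV},
\begin{equation}\label{eq:khin}
 -\Delta+\cI+\kappa=\E\log G(x)^2\le-hu+(1+1/u)\cI .
\end{equation}
It therefore suffices to prove $\cI\le Cu$. Lemma~\ref{lem:reveal}(b) bounds both
$\cI$ and $I(S;x)$ by $4(2ku+\kappa)$, while \eqref{eq:khin} gives
$\kappa\le\cI/u$. Hence $\kappa\le16k$, and both quantities are at most $Cku$.

Take $\tau=e^{-h/4}$. The list $\cL$ is a function of $x$, and
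$\Pr(|\cL|>e^{h/3})\le2kue^{-h/12}\le1/k$. Any fixed $u$-set lies in $S$ with
probability at most $e^{-hu/2}$. If $S$ and $x$ were independent, the event
\[
 \{|S\cap\cL|\ge u,\ |\cL|\le e^{h/3}\}
\]
would thus have probability at most $e^{-hu/6}$. By data processing, its true
probability is at most $6(I(S;x)+1)/(hu)\le1/k$. So $\E|S\cap\cL|\le5u$, and
Lemma~\ref{lem:big} gives $\Ib\le Cu$.

Set $m_i=0$ for big $i$, put $\delta=4e^{-h/8}$, and let
\[
 \Phi(z)=\E\log|G(x-z(m+\delta x))|^2 .
\]
For $|z|=e^{h/16}$ we have $\Phi\le6$, by Lemma~\ref{lem:growth}. For
$1/2\le z\le3/4$, put $z'=z/(1-z\delta)\in[1/2,1]$. Under $\nu^{z'}$, the
coordinates of the argument of $G$ are martingale differences with values in
$[-1,1]$. Rounding them without bias produces uniform independent signs. By
convexity, the $\nu^{z'}$-mean of $|G|^p$ at this argument is at most
$\norm G_p^p$. So \eqref{eq:DV} and \eqref{eq:half} give
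\[
 \Phi(z)\le-hu+(1+1/u)\bigl(\cI-\tfrac12\Is\bigr).
\]
Finally, $\Phi(0)\ge-hu+\cI$ by \eqref{eq:khin}. Lemma~\ref{lem:two}(a) yields
$\frac12\Is\le Cu+\cI/u+6$, and so $\Is\le Cu$.
\end{proof}

For a set $I$ of levels define the square function
\[
 \cN(t,I)=\E_t\sum_{r\in I}A_r(F_\rho)^2 .
\]

\begin{proposition}[Square-function recurrence]\label{prop:rec}
Let $0<\eps<1/10$, and let $D$ and $d$ be large in terms of $k$ and $\eps$. If
$I\subset[\eps D/4,D]$, then
\[
 \cN(t,I)\le C\,\cN(t/k,I')+C(k)\,d^{2/3+\eps}.
\]
\end{proposition}

\begin{proof}
Include a random $k$-coloring in $\omega$. By Lemma~\ref{lem:split} it suffices
to treat balanced sets $S$ with $r=|S|\in I$. For a color $a$ let $u=|S_a|$, so
that $r/2k\le u\le2r/k$, and let $p=p_u$. Let $G$ be the slice of $F_\rho$ that
multiplies $x^{S_a}$ when $F_\rho$ is expanded in the variables of color $a$.
Call $S$ \emph{bad} if, for some $a$,
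\begin{enumerate}[label=(\arabic*)]
\item $\norm G_p^2>d^{-100u}$, or
\item $S\setminus S_a$ contains a $u$-set that is heavy for $G$.
\end{enumerate}
Let $c$ be the array of coefficients of the sets that are not bad.
Lemma~\ref{lem:khin} gives $c^a_{S_a}\le C\norm G_p$. Raise this to the power $p$,
sum over $S_a$, and use $p\le2$. We get
$\E_tA_u(c^a)^2\le C\,\E_{t/k}A_u(F_\rho)^2$. By Lemma~\ref{lem:split}, these sets
contribute at most $C\cN(t/k,I')$.

There are $2k$ families of bad sets, one for each color and type. Let $c$ now
be the coefficient array of one family, and let $N=\E_t\sum_rA_r(c)^2$. We show
that $N\le d^{2/3+\eps}$, assuming as we may that $N\ge1$. For $|S|=r$ and
$c_S\ne0$ put $\ell=p_r\log(A_r(c)/|c_S|)\ge0$. The formula
\[
 \Pr(\rho,S)=N^{-1}\PP_t(\rho)\,c_S^2\,e^{\ell/r}
\]
defines a probability law, and $\Pr(S\mid\rho)\le e^{-\ell}$. For some integer
$h\ge0$ the event $\{h\le\ell/r<h+1\}$ has probability at least $(h+2)^{-2}$.
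Condition on it. We obtain a $t$-sample with
\begin{equation}\label{eq:class}
 \Delta=h+1+2\log(h+2)-\log N,\qquad H(S\mid\rho)\ge h\,\E|S|-2\log(h+2),
\end{equation}
where the second statement uses Jensen's inequality.

We claim that $h\le(\log d)/\eps'$, where $\eps'$ is a small absolute multiple of
$\eps/k$. Suppose not. Then Theorem~\ref{thm:entropy}, with parameter $\eps'$,
gives
\begin{equation}\label{eq:all}
 H(T\mid\rho)\le h\,\E|T|+C\eps'hD\qquad\text{for every marking }T.
\end{equation}
We find a marking with $|T|=u$ and
\begin{equation}\label{eq:cheap}
 H(T\mid\rho,S\setminus T)\le\tfrac12h\,\E u+C\eps'hD .
\end{equation}
For type (1), take $T=S_a$. By Parseval it has at most $d^{100u}$ possible values
once $\rho$ and $u$ are given, and \eqref{eq:cheap} follows. For type (2), let $T$
be a heavy subset of $S\setminus S_a$. Hypercontractivity gives
\[
 \sum_{|\Gamma|\le2ku}\wh G(\Gamma)^2\le e^{6k}\norm G_p^2 .
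\]
So there are at most $2^{2ku}e^{6k}/\norm G_p$ heavy sets, and by
\eqref{eq:sample},
\[
 \E\log\norm G_p^{-2}\le\Delta+6k+H(S_a\mid\rho).
\]
Therefore $H(T\mid\rho,S_a)\le CD+\frac12\Delta+\frac12H(S_a\mid\rho)$. Since
$\Delta\le2h\le\eps'hD$, applying \eqref{eq:all} to $S_a$ proves \eqref{eq:cheap}.

Add \eqref{eq:cheap} to \eqref{eq:all} for the marking $S\setminus T$. This gives
\[
 H(S\mid\rho)\le h\,\E|S|-\tfrac12h\,\E u+C\eps'hD .
\]
As $u\ge\eps D/8k$, this contradicts \eqref{eq:class}. The claim is proved.

Now apply Theorem~\ref{thm:entropy} to $T=S$, with a much smaller parameter
$\eps''$. By the claim, $\Lambda_0\le C(k,\eps)\log d$. Dividing by
$\E|S|\ge\eps D/4$ and using \eqref{eq:class}, we find
\[
 \log N\le\bigl(\tfrac23+\eps''\bigr)\log d+\frac{16\eps''}\eps\Lambda_0
 +1+4\log(h+2)\le\bigl(\tfrac23+\eps\bigr)\log d .\qedhere
\]
\end{proof}

\begin{corollary}[High levels on the cube]\label{cor:cube}
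Let $0<\eps<1/10$ and $I_0=[\eps d/3,2d/3]$. Then
$\cN(1,I_0)\le C(\eps)d^{2/3+2\eps}$.
\end{corollary}

\begin{proof}
Choose $k$ so that $k^\eps$ exceeds the absolute constant in
Proposition~\ref{prop:rec}, and then choose $L$ large. Iterate the recurrence
until $L\le D<kL$. Each step changes the ratio $r/D$ by a factor within
$1\pm kr^{-1/3}$. These errors form a geometric series, so for large $L$ the
levels stay in $[\eps D/4,D]$. At the end we may assume $48\le r\le kL$. By
\eqref{eq:grad}, $\norm{(Q_s)}_1\le d^2$, and hence
\[
 \norm{(Q_s)}_{p_r}\le\norm{(Q_s)}_1^{1/r}\norm{(Q_s)}_2^{1-1/r}
 \le d^{1/24}\bigl(1+\norm{(Q_s)}_2\bigr).
\]
Lemmas~\ref{lem:fixed} and~\ref{lem:Q} bound the last square function by
$(\log d)^{C(L)}d^{7/12}\le d^{2/3}$. There are at most $\log d/\log k$ steps, so
the constants of the recurrence accumulate to at most $C(k)d^\eps$.
\end{proof}

\section{Cube-root cyclic Bohnenblust--Hille bounds}\label{sec:cyclic}

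\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bounded $d$ is covered by Theorem~\ref{thm:SV}. Taking real and imaginary parts
does not raise the interaction order. So let $f$ be real, $\norm f_\infty\le1$,
and $\eps<1/10$.

Let $\omega=(v^{+1},v^{-1})$ be uniform in $C_K^{2n}$. For $x\in\{\pm1\}^n$ put
\[
 F^0_\omega(x)=f(v_1^{x_1},\dots,v_n^{x_n}),
\]
where the superscripts are indices. This function has degree at most $d$.
Hence $F_\omega(x)=F^0_\omega(x/(1+1/d))$ is admissible, and its coefficients are
within a factor $e$ of those of $F^0_\omega$. Let $c_S$ be the $\ell^2$ norm of the
coefficients $\wh f(\alpha)$ with $\operatorname{supp}\alpha=S$. There are
$(K-1)^{|S|}$ of them, so $A_r(f)\le\sqrt K\,A_r(c)$. By orthogonality,
\[
 \tilde c_T^{\,2}:=\E_\omega\wh{F^0_\omega}(T)^2=\sum_{S\supset T}2^{-|S|}c_S^2 .
\]
The right side is also the mean of $(c^a_T)^2$ over a random $2$-coloring.
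Lemma~\ref{lem:split} and Minkowski's inequality give
\[
 \sum_{\eps d\le r\le d}A_r(c)^2\le16\sum_{u\in I_0}A_u(\tilde c)^2 .
\]
The function $\omega\mapsto\wh{F^0_\omega}(T)$ has interaction order at most $d$.
For $u\in I_0$, Theorem~\ref{thm:hc} bounds its $L^2$ norm by $C(K,\eps)$ times its
$L^{p_u}$ norm. Thus $A_u(\tilde c)^2\le C(K,\eps)\E_\omega A_u(F_\omega)^2$, and
Corollary~\ref{cor:cube} gives
\[
 \sum_{\eps d\le r\le d}A_r(f)^2\le C(K,\eps)\,d^{2/3+2\eps}.
\]
Since $p_r\le p_d$ and $d^{1/p_d-1/2}\le2$, these levels have $\ell^{p_d}$ norm at
most $C(K,\eps)d^{1/3+\eps}$.

Let $r_0=\lfloor\eps d\rfloor$. The coefficients of order at most $r_0$ have
$\ell^2$ norm at most $1$. By Theorem~\ref{thm:SV}, their $\ell^{p_{r_0}}$ norm is at
most $C(K)d^{4\gamma_K+6}$. Because
\[
 \frac1{p_d}=\Bigl(1-\frac{r_0}d\Bigr)\frac12+\frac{r_0}d\cdot\frac1{p_{r_0}},
\]
their $\ell^{p_d}$ norm is at most $C(K)d^{(4\gamma_K+6)\eps}$. As $\eps$ is
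arbitrary, the theorem follows.
\end{proof}

\section{What is the difference with \texorpdfstring{\cite{SV}}{Slote--Volberg}}
\label{sec:last}

The exponent in \cite{SV} is the sum of two losses. The weight $4\gamma_K+2$ pays
for each halving of the degree, and the power $3$ pays for the low levels.

In the present proof the loss from dividing the degree is $d^{o(1)}$ between the
levels $d$ and $d^{1/3}$, and it is $d^{1/3+o(1)}$ below that range. The low
levels cost about $d^{1/4}$, by Lemmas~\ref{lem:Q} and~\ref{lem:fixed}. The
recurrence in Proposition~\ref{prop:rec} adds these two contributions instead of
multiplying them.

\begin{remark}[Why one third]
A constant of size $B$ corresponds to drifts of size about $1/B$.
Proposition~\ref{prop:small} controls them while $\sqrt t\ge1/B$, that is, down to
level $d/B^2$. The remaining levels cost $d/B^2$, and the equation $B=d/B^2$
gives the exponent.
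\end{remark}

\begin{remark}[Scope]
We do not claim that $1/3$ is optimal. Whether the constants are bounded in $d$
for fixed $K$, or even of size $d^{o(1)}$, is not settled here. To reach
$d^{o(1)}$ by this method one would have to remove the factor $\sqrt t$ from
Proposition~\ref{prop:small} and avoid the factor $\sqrt d$ in Lemma~\ref{lem:Q}. We
have not optimized the dependence on $K$ or on $\eps$.
\end{remark}

\end{document}
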